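\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Optimal Radius of Convergence of the $\beta$-expansion of
Ising Chains and Classical Spin Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this paper is to determine how far the $\beta$-expansion of a
classical model with pair interactions is guaranteed to converge, whatever
its spin. For every coordination number we obtain, explicitly, the largest
open set of complex $\beta$ in which no such model has a zero of its
partition function. For a chain whose bond energy varies over an interval of
length $J$, the expansion converges when $|\beta|J<R_2\simeq1.2946$. For
interactions of any range on any lattice it converges when
$|\beta|\,\|J\|<\pi/2$, where $\|J\|$ is the largest sum of those lengths at
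one site. Both constants are optimal. A comparison with the expansions of the
$s=\frac12$ and $s=1$ Ising chains shows that the singularities of their
auxiliary function do not govern the convergence.
\end{abstract}

\section{Introduction}

High temperature series are among the oldest tools of statistical mechanics,
and chain models are a natural place to test them, since there they can be
set against exact solutions.

Rojas, de Souza and Thomaz \cite{RST} wrote the $\beta$-expansion of a
translationally invariant chain in terms of an auxiliary function
$\varphi(\lambda)$, built from open connected sub-chains. Moura-Melo {\it et
al.} \cite{MM} computed this function for the spin-1 Ising chain. From series
of order 80 at four sets of couplings, they concluded that the convergence is
poorer when $\varphi(1)$ is singular at some real $\beta$. Series for
arbitrary spin were obtained later \cite{RSM}, and the complex temperature
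phase diagram of the zero-field spin-$s$ chain is studied in reference
\cite{MS}.

Bounds that hold for whole classes of models come from Kirkwood--Salzburg
equations and cluster expansions \cite{Israel,NF}, or from a direct study of
the zeros of the partition function. Let $z$ be the coordination number and
$J$ the oscillation (maximum minus minimum) of the bond energy. For general
spins, Barvinok and Sober\'on \cite{BS,Bbook} exclude zeros when the bond
weights are arbitrary complex numbers close to $1$. For Boltzmann weights and
large $z$ their condition reads $|\beta|Jz\lesssim1.1$. More is known for
spin $\frac12$ \cite{BB,GGH,PRS}. In particular, Galanis, Goldberg and
Herrera-Poyatos \cite{GGH} exclude zeros for
$|\tanh(\beta J/2)|\le\tan\frac{\pi}{4(z-1)}$, with a similar result for the
Potts model, and the disc can be enlarged if the absence of a field is
exploited \cite{PRS}. Zero-free neighbourhoods of real temperatures follow
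from contraction and coupling estimates \cite{LSS,SS}. To our knowledge the
optimal bound for general spins was not known, even for chains.

In this paper we obtain it. We prove three results, for arbitrary discrete or
continuous classical spins.
\begin{itemize}
\item[(A)] The largest open set of complex $\beta$ that is free of zeros for
all models with coordination number at most $z$ and $J\le1$ is the domain
$\Omega_z$ given by eq.\eqref{Omega}.
\item[(B)] The $\beta$-expansion of every nearest-neighbour chain converges
for $|\beta|J<R_2$, where
\begin{equation}\label{R2}
R_2^2=\min_{0<y<\pi/2}\Big[y^2+\ln^2\frac{4\cos y}{\sin^2y}\Big],
\qquad R_2\simeq1.2946 .
\end{equation}
One translationally invariant chain has exactly this radius.
\item[(C)] For pair interactions of any range on any lattice, the expansion
converges for $|\beta|\,\|J\|<\pi/2$, where $\|J\|$ is the largest sum of the
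oscillations of the bonds at one site. The constant $\pi/2$ cannot be
increased.
\end{itemize}
We also show that the criterion proposed in reference \cite{MM} does not
hold: the singularity of $\varphi(1)$ can be created or removed by changing
the zero of energy.

Two ideas are borrowed. The induction that keeps conditional partition
functions inside an angular sector is that of Barvinok and Sober\'on
\cite{BS}. For chains the relevant sector is a quadrant, which is the complex
cone of Rugh \cite{Rugh}; Dubois \cite{Dubois} characterized the matrices
that map this cone into its interior. The new step is the exact computation
of the angle transmitted by a bond with real energies, which leaves no loss
in the induction.

In section 2 we fix the notation and recall how zeros control the expansion.
Section 3 treats a single bond. Results (A), (B) and (C) are derived in
sections 4, 5 and 6. In section 7 we compare them with the Ising expansions
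of reference \cite{MM}, and section 8 contains the conclusions.

\section{A Survey of the $\beta$-expansion and of the Zeros of the Partition
Function}

Consider $N$ sites and a finite set of bonds, each joining two distinct
sites. The spin $s_v$ takes values in a probability space with measure
$\mu_v$. For spin $S$ this is usually the normalized trace over $2S+1$
states, but any measure is allowed. The bond $e=\{v,w\}$ has a real
measurable energy $V_e(s_v,s_w)$, with values in an interval of length
$J_e>0$. One-site energies are distributed among the adjacent bonds. We write
\begin{equation}
Z(\beta)=\int{\rm e}^{-\beta\sum_eV_e}\prod_v{\rm d}\mu_v,\qquad
\|J\|=\max_v\sum_{e\ni v}J_e,\qquad \beta=x+{\rm i}y .
\end{equation}
Since $Z>0$ for real $\beta$ and $Z(\bar\beta)=\overline{Z(\beta)}$, zeros
need only be excluded for $y>0$. The $\beta$-expansion is the Taylor series
of
\begin{equation}
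f(\beta)=\lim_{N\to\infty}\frac1N\ln Z(\beta)=\sum_{n\ge1}c_n\beta^n .
\end{equation}
For spin $S$ the Helmholtz free energy is ${\cal W}=-[\ln(2S+1)+f]/\beta$.

Adding constants to the $V_e$ changes neither the zeros nor the $c_n$ with
$n\ge2$. With the choice $|V_e|\le J_e/2$ we have
$\re N^{-1}\ln Z\le|x|\,\|J\|/4$. Suppose that a sequence of systems with
bounded $\|J\|$ has no zeros in a domain that is star-shaped with respect to
$0$. Then the functions $N^{-1}\ln Z$ form a normal family there. If they
converge for real $\beta$, as they do for translationally invariant models,
Vitali's theorem shows that $f$ is analytic in the whole domain.

If the domain contains the disc $|\beta|<R$, Carath\'eodory's inequality
gives
\begin{equation}\label{coef}
|c_n|\le\tfrac12\,\|J\|\,R^{1-n},\qquad n\ge2 .
\end{equation}
(The inequality states that $f(0)=0$ and $\re f\le M$ in the disc imply
$|c_n|\le2MR^{-n}$.)

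For a classical chain with bond energy $V$, the auxiliary function of
references \cite{RST,MM} is
\begin{equation}\label{aux}
\varphi(\lambda)=\sum_{m\ge1}\frac{\Gamma_m}{\lambda^m},\qquad
\Gamma_m=\Big\langle\prod_{i=1}^m
\big({\rm e}^{-\beta V(s_i,s_{i+1})}-1\big)\Big\rangle ,
\end{equation}
where the brackets denote the average over the product measure. It will be
needed only in section 7.

\section{The Angle Transmitted by a Single Bond}

Let $y>0$, $\theta\ge0$ and $\theta+y<\pi$. For $p,U,U'\in[0,1]$ define
\begin{equation}\label{G}
G_p(U,U')=(1-p)\,{\rm e}^{-\beta U}
+p\,{\rm e}^{{\rm i}\theta}{\rm e}^{-\beta U'} .
\end{equation}
The arguments of both terms lie in $[-y,\theta]$, an interval shorter than
$\pi$. Hence $G_p\ne0$, and it has a continuous argument
$A_p(U,U')\in[-y,\theta]$. The quantity to be computed is
\begin{equation}\label{Theta}
\Theta(\beta,\theta)=\max_{0\le p\le1}\osc A_p ,
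\end{equation}
the oscillation being taken over $(U,U')\in[0,1]^2$. It is a continuous
function. For $p=0$ and $p=1$ the oscillation is $y$, so that $\Theta\ge y$.

Adding $c$ to both $U$ and $U'$ lowers $A_p$ by $cy$. Replacing $\beta$ by
$\kappa\beta$ amounts to restricting $(U,U')$ to $[0,\kappa]^2$, and the
minimizing pair in that square can still be shifted by $1-\kappa$. Therefore
\begin{equation}\label{scale}
\Theta(\kappa\beta,\theta)\le\Theta(\beta,\theta)-(1-\kappa)y,
\qquad0<\kappa<1 .
\end{equation}

We first locate the extrema of $A_p$. Fix $0<p<1$, put $r=p/(1-p)$, and for
$|t|\le1$ let
\begin{equation}
P(t)=\arg\big(1+r\,{\rm e}^{{\rm i}\theta-\beta t}\big),\qquad Q(t)=P(t)+yt .
\end{equation}
The principal value $P(t)$ lies between $0$ and $\theta-yt$, and
\[
A_p(U,U')=-yU+P(U'-U)=-yU'+Q(U'-U).
\]
By the shift property, the maximum of $A_p$ has $\min(U,U')=0$ and the
minimum has $\max(U,U')=1$. Values $t>\theta/y$ play no role, because there
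$P(t)\le0\le P(0)$ and $Q(t)\ge\theta\ge Q(0)$. With $t_1=\min(1,\theta/y)$
we obtain
\begin{equation}\label{osc}
\osc A_p=y+\max\Big\{\max_{[0,t_1]}P,\ \max_{[-1,0]}Q\Big\}
-\min\Big\{\min_{[0,t_1]}Q,\ \min_{[-1,0]}P\Big\}.
\end{equation}

Let $\psi=\arg\beta\in(0,\pi)$ and
$\omega=r{\rm e}^{{\rm i}\theta-\beta t}/(1+r{\rm e}^{{\rm i}\theta-\beta t})$.
Then $P'=-\im(\beta\omega)$ and $Q'=\im(\beta(1-\omega))$. On $[-1,t_1]$ we
have $\arg(1-\omega)=-P\in(-\pi,0]$ and $\arg\omega=\theta-Q\in[0,\pi)$. Thus,
on this interval,
\begin{equation}\label{signs}
Q'<0\iff P>\psi,\qquad\qquad P'>0\iff Q<\psi+\theta-\pi .
\end{equation}
There are three cases.

(i) Suppose that $P>\psi$ somewhere. Wherever $P\ge\psi$ we have
$Q\ge\psi-y>\psi+\theta-\pi$, and so $P'\le0$. The set $\{P>\psi\}$ is
therefore an initial segment of $[-1,t_1]$. The function $Q$ decreases on
this segment and is nondecreasing afterwards. It follows that $Q\ge\psi-y$
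everywhere, so $P$ is nonincreasing everywhere, and eq.\eqref{osc} becomes
\[
\osc A_p=y+\max\{Q(-1),Q(0)\}-\min_{[0,t_1]}Q .
\]
If $Q(0)>Q(-1)$, then $Q$ is nondecreasing on $[0,t_1]$ and the oscillation
is $y$. Otherwise the oscillation equals
\begin{equation}\label{delta}
\delta_{p,u}(\beta)=A_p(1,0)-A_p(u,1)
\end{equation}
for some $u\in[0,1]$.

(ii) Suppose that $Q<\psi+\theta-\pi$ somewhere. The substitution
$(\beta,r)\to(-\bar\beta,1/r)$ sends $(P,Q,\psi)$ to
$(\theta-Q,\theta-P,\pi-\psi)$. It leaves eq.\eqref{osc} unchanged and turns
this case into case (i).

(iii) In the remaining case $P$ is nonincreasing and $Q$ is nondecreasing, so
the oscillation is $y$.

The substitution used in (ii) also shows that
$\Theta(-\bar\beta,\theta)=\Theta(\beta,\theta)$. Consequently
\begin{equation}\label{Thetamax}
\Theta(\beta,\theta)=\max\Big\{y,\ \max_{p,u}\delta_{p,u}(\beta),\
\max_{p,u}\delta_{p,u}(-\bar\beta)\Big\}.
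\end{equation}

We now eliminate $p$. Let $\alpha$ be an angle such that
\begin{equation}\label{range}
0<y<\alpha\le\pi/2,\qquad\theta\ge0,\qquad\theta+\alpha\le\pi .
\end{equation}
The sign of $\sin(\alpha-\delta_{p,u})$ is that of
$\im[{\rm e}^{{\rm i}\alpha}\,\overline{G_p(1,0)}\,G_p(u,1)]$, which is
$(1-p)^2$ times
\begin{align}\label{quad}
{\rm e}^{-x(1+u)}\sin(\alpha+y-yu)
&+r\big[{\rm e}^{-2x}\sin(\theta+\alpha)
-{\rm e}^{-xu}\sin(\theta-\alpha+yu)\big]\nonumber\\
&+r^2\,{\rm e}^{-x}\sin(\alpha-y).
\end{align}
The first and last coefficients are positive. If the polynomial \eqref{quad}
is positive for all $r\ge0$, then $\alpha-\delta_{p,u}$ stays in $(0,\pi)$,
because it is continuous in $p$ and equals $\alpha+y-yu$ at $p=0$.
Conversely, $\Theta<\alpha$ gives $|\delta_{p,u}|<\alpha\le\pi/2$, and the
polynomial is positive. By eq.\eqref{Thetamax}, $\Theta<\alpha$ is thus
equivalent to the positivity of \eqref{quad} for all $r$ and $u$ and for both
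signs of $x$.

A polynomial $a_0+a_1r+a_2r^2$ with $a_0,a_2>0$ is positive for $r\ge0$
exactly when $-a_1<2\sqrt{a_0a_2}$. For $x\ge0$ this is the inequality
\eqref{crit} below. It implies the corresponding inequality for $-x$. Indeed,
$\sin(\theta+\alpha)\ge0$, so the left-hand side, with $x$ in place of $|x|$,
is either negative for all $x$ or nondecreasing in $x$. We have proved the
following criterion.

\medskip
{\it Under the conditions \eqref{range}, $\Theta(\beta,\theta)<\alpha$ if and
only if, for all $u\in[0,1]$,}
\begin{align}\label{crit}
{\rm e}^{|x|(1-u/2)}\sin(\theta-\alpha+yu)
&-{\rm e}^{-|x|(1-u/2)}\sin(\theta+\alpha)\nonumber\\
&<2\sqrt{\sin(\alpha-y)\,\sin(\alpha+y-yu)} .
\end{align}

\section{The Zero-Free Domain of the Models with Coordination Number $z$}

Fix $\beta$ with $y>0$. Suppose that each bond carries angles $\alpha_e$ and
$\theta_e$ that satisfy \eqref{range}, with $yJ_e$ in place of $y$, and
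suppose that
\begin{equation}\label{hyp}
\Theta_e\equiv\Theta(\beta J_e,\theta_e)<\alpha_e,\qquad
\sum_{e'\ni v,\ e'\ne e}\alpha_{e'}\le\theta_e,\qquad
\sum_{e'\ni v}\alpha_{e'}\le\pi
\end{equation}
for every site $v$ and every bond $e\ni v$. We show that $Z(\beta)\ne0$.

Shift the energies so that $0\le V_e\le J_e$. For the induction we also allow
{\it dangling} bonds. Such a bond is attached to a single site $v$, has an
energy $U_e(s_v)\in[0,J_e]$, and is counted in \eqref{hyp}. We prove two
statements by induction on the number of sites:
\begin{itemize}
\item[(a)] $Z\ne0$;
\item[(b)] when the energy function of one dangling bond $e$ is varied
arbitrarily, $Z$ remains in a fixed closed sector of opening $\Theta_e$ with
vertex at the origin.
\end{itemize}
With no sites, $Z=1$. Otherwise choose a site $v$. Let $B$ be either the set
of all bonds at $v$, or this set with one dangling bond $e$ deleted from the
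system. Freeze $s_v=s$ and call $W(s)$ the resulting partition function.

Each ordinary bond of $B$ becomes a dangling bond of a neighbour, and each
dangling bond of $B$ becomes a factor ${\rm e}^{-\beta U}$ with a constant
$U$. Hence $W(s)$ is a value of a single function $F$, whose variables are
the energies of the bonds of $B$ and range over a convex set. By the
induction hypothesis $F$ has no zeros, so it has a continuous argument.
Changing the variable of the bond $e'$ along a segment changes this argument
by at most $\Theta_{e'}$. This follows from (b) or, for a constant factor,
from $yJ_{e'}\le\Theta_{e'}$. Changing the variables one at a time, we find
that all the $W(s)$ lie in a closed sector of opening
$\sum_{e'\in B}\Theta_{e'}$.

If $B$ contains all the bonds at $v$, this opening is less than $\pi$. Then
$Z=\int W\,{\rm d}\mu_v\ne0$, which is (a).

If $e$ was deleted, the opening is at most $\theta_e$, and we can write
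$W={\rm e}^{{\rm i}\chi}(g_1+{\rm e}^{{\rm i}\theta_e}g_2)$ with $\chi$ a real
constant and $g_1,g_2\ge0$. Put $m_j=\int g_j\,{\rm d}\mu_v$ and
$p=m_2/(m_1+m_2)$. These quantities do not depend on $U_e$. Then
$Z=\int{\rm e}^{-\beta U_e}W\,{\rm d}\mu_v$ is
${\rm e}^{{\rm i}\chi}(m_1+m_2)$ times an average of values of $G_p$, taken
with $\beta J_e$ in place of $\beta$. All those values lie in one convex
sector of opening $\Theta_e$. This is (b), and the induction is complete.

\medskip
Now let every site have at most $z$ bonds, $z\ge2$, and let $J_e=1$. We take
$\alpha_e=\alpha\le\pi/z$ and $\theta_e=(z-1)\alpha$. Define $\Omega_z$ as
the set of $\beta=x+{\rm i}y$ for which there is an $\alpha$, with
$|y|<\alpha\le\pi/z$, such that
\begin{align}\label{Omega}
{\rm e}^{|x|(1-u/2)}\sin\big((z-2)\alpha+|y|u\big)
&-{\rm e}^{-|x|(1-u/2)}\sin(z\alpha)\nonumber\\
&<2\sqrt{\sin(\alpha-|y|)\,\sin\big(\alpha+|y|(1-u)\big)}
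\end{align}
for all $u\in[0,1]$. By \eqref{crit} and \eqref{hyp}, $Z$ has no zeros in
$\Omega_z$.

The set $\Omega_z$ is open and contains $0$. It is star-shaped: off the real
axis this follows from eq.\eqref{scale}, and on the real axis from the
monotonicity of \eqref{Omega} in $|x|$. For $y=0$ the strongest condition is
that with $u=0$, and it is implied by the condition with $u=0$ at any other
$y$. Hence
\begin{equation}\label{proj}
x+{\rm i}y\in\Omega_z\quad\Longrightarrow\quad x\in\Omega_z .
\end{equation}

We next show that $\Omega_z$ cannot be enlarged. Let $y>0$, and suppose that
$\beta$ is not a zero of any tree with two-state spins, coordination number
at most $z$ and bond energies in $[0,1]$. Call {\it branch} such a tree
hanging by one bond from an external spin $\pm$, and let $M_\pm$ be its two
partition functions. Let ${\cal E}$ be the set of angles $a\in[0,\pi/z]$ for
which some branch has $M_\pm\ne0$ and $\arg(M_+/M_-)=a$.

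The angle $\pi/z$ is not in ${\cal E}$. If it were, $z$ copies of the branch
joined at one site would give two conditional partition functions with a
negative ratio, and a suitable measure at that site would make $Z$ vanish. A
bond whose energy depends only on the external spin gives
$M_+/M_-={\rm e}^{\beta t}$ for any $t\in[0,1]$. Therefore $y<\pi/z$ and
$[0,y]\subset{\cal E}$.

Given $a\in{\cal E}$, join $z-1$ copies of the corresponding branch at a new
site. Choose the measure there so that the two weighted conditional partition
functions are proportional to $1-p$ and $p\,{\rm e}^{{\rm i}(z-1)a}$; any
$p\in[0,1]$ is possible. Hang this site from an external spin by a bond with
energies $(U,U')$ for the state $+$ and $(\tilde U,\tilde U')$ for the state
$-$. For the new branch,
\[
M_+/M_-=G_p(U,U')/G_p(\tilde U,\tilde U'),\qquad\theta=(z-1)a .
\]
By continuity the argument of this ratio takes every value in
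$[0,\Theta(\beta,(z-1)a)]$. This interval cannot contain $\pi/z$, so it is
contained in ${\cal E}$.

Setting $\alpha=\sup{\cal E}\in[y,\pi/z]$ and letting $a\to\alpha$, we get
$\Theta(\beta,(z-1)\alpha)\le\alpha$. Eqs.\eqref{scale} and \eqref{crit} then
give $\kappa\beta\in\Omega_z$ for all $0<\kappa<1$. Thus a nonreal interior
point of the common zero-free set belongs to $\Omega_z$. By eq.\eqref{proj},
so does a real one. This proves result (A):

\medskip
{\it No model with coordination number at most $z$ and bond oscillations at
most $1$ has a zero of $Z$ in $\Omega_z$. If $\beta\notin\Omega_z$ is not
real and $\kappa>1$, then $\kappa\beta$ is a zero of such a model, with
two-state spins on a tree. The domain $\Omega_z$ is exactly the interior of
the common zero-free set.}
\medskip

As a check, for $y=0$ and $z\ge3$ eq.\eqref{Omega} reduces to
${\rm e}^{|x|}<\sin\frac{z\alpha}2/\sin\frac{(z-2)\alpha}2$. The supremum of
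the right-hand side is $z/(z-2)$. So $\Omega_z$ meets the real axis up to the
critical point of the Ising model on the Bethe lattice. We denote by $R_z$
the radius of the largest disc centred at $0$ and contained in $\Omega_z$.

\section{The Radius of Convergence of the Chain Models}

For $z=2$ and $\alpha=\pi/2$, eq.\eqref{Omega} defines the open star-shaped
set
\begin{equation}\label{Omega2}
|y|<\frac\pi2,\qquad
{\rm e}^{|x|(2-u)}\sin^2(yu)<4\cos y\,\cos\big(y(1-u)\big)
\quad\text{for all }u\in[0,1].
\end{equation}
It contains the whole real axis. We show that each of its boundary points
$\beta_0=x+{\rm i}y$ is a singularity of the free energy of a translationally
invariant chain. By conjugation and by the change $V\to1-V$, we may assume
$x\ge0$ and $y>0$. The condition with $u=1$ keeps $y$ away from $\pi/2$, and
the one with $u=0$ is then strict. Hence equality holds in \eqref{Omega2} for
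some $u\in(0,1]$.

Take two states, with
\begin{equation}\label{extremal}
V(+,+)=0,\quad V(-,-)=u,\quad V(+,-)=V(-,+)=1,\quad
\frac{\mu(+)}{\mu(-)}=\tau^2=\frac{\cos(y(1-u))}{{\rm e}^{xu}\cos y}.
\end{equation}
The function ${\rm e}^f$ is an eigenvalue of the $2\times2$ transfer matrix
$T$, so
\begin{equation}\label{disc}
(2{\rm e}^f-{\rm tr}\,T)^2=\mu(+)\mu(-)\,{\rm e}^{-2\beta}
\big(g(\beta)^2+4\big),\qquad
g(\beta)=\tau{\rm e}^\beta-\tau^{-1}{\rm e}^{\beta(1-u)} .
\end{equation}
The choice of $\tau$ makes $\re g(\beta_0)=0$, and
\[
g(\beta_0)=\frac{{\rm i}\,{\rm e}^{x(1-u/2)}\sin(yu)}
{\sqrt{\cos y\,\cos(y(1-u))}}=2{\rm i},\qquad
\re g'(\beta_0)=u\,\tau\,{\rm e}^x\cos y>0 .
\]
The right-hand side of eq.\eqref{disc} has a simple zero at $\beta_0$, so $f$
cannot be analytic there. Since every chain free energy with $J\le1$ is
analytic in the connected set $\Omega_2$, it follows that \eqref{Omega2} is
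the whole of $\Omega_2$.

It remains to find the largest disc in $\Omega_2$. Let $R$ be the number
defined by eq.\eqref{R2}, that is, the distance from the origin to the curve
${\rm e}^x\sin^2y=4\cos y$, $0<y<\pi/2$. The points of this curve violate
\eqref{Omega2} at $u=1$. Taking $y=5/4$ in eq.\eqref{R2} shows that $R<1.3$.

Let $|\beta|<R$, with $x\ge0$ and $y>0$. Then ${\rm e}^x\sin^2y<4\cos y$.
Moreover
\[
x^2<1.69-y^2<(2-y^2)^2\le(2y\cot y)^2,
\]
because $y^4-3y^2+4\ge7/4$ and $y\cot y\ge\cos y\ge1-y^2/2>0$. Writing
$v=1-u$, we obtain
\begin{align*}
\frac{{\rm e}^{x(2-u)}\sin^2(yu)}{\cos(yv)}
&={\rm e}^x\sin^2y\;{\rm e}^{xv}\cos(yv)\,\big(1-\cot y\,\tan(yv)\big)^2\\
&\le{\rm e}^x\sin^2y\;{\rm e}^{v(x-2y\cot y)}<4\cos y .
\end{align*}
So $\beta\in\Omega_2$, and $R_2=R$. Together with eq.\eqref{coef}, this
proves result (B):

\medskip
{\it For every translationally invariant classical chain with bond
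oscillation $J$, the function $f$ is analytic for $\beta J$ in the domain
\eqref{Omega2}. Its expansion converges for $|\beta|J<R_2$, and}
\begin{equation}\label{coefchain}
|c_n|\le R_2\,(J/R_2)^n,\qquad n\ge2 .
\end{equation}
{\it Every boundary point of the domain is a branch point for some two-state
chain, and the radius $R_2/J$ is attained.}
\medskip

The minimum in eq.\eqref{R2} occurs at $\beta\simeq0.341+1.249\,{\rm i}$. The
extremal chain is \eqref{extremal} with $u=1$, a lattice gas with
$\mu(+)\simeq0.69$. An ordinary spin-1 chain comes very close to it. For
$V=-(ss')^2$ with uniform weights, eq.\eqref{disc} applies with $u=1$ and
$\tau^2=2$. The branch points are at ${\rm e}^\beta=\frac12\pm{\rm i}\sqrt2$,
which gives $|\beta|\simeq1.2960$.

At low temperatures the strongest condition in \eqref{Omega2} has
$u\simeq2/|x|$. The optimal half-width of the analyticity strip is therefore
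asymptotic to $|x|\,{\rm e}^{1-|x|}$ as $|x|\to\infty$.

\section{The Radius of Convergence for Interactions of Arbitrary Range}

We return to arbitrary $J_e$ and assume $|\beta|\,\|J\|<\pi/2$, $y>0$. Choose
\begin{equation}
\alpha_e=\frac\pi2\,\frac{J_e}{\|J\|},\qquad\theta_e=\frac\pi2-\alpha_e .
\end{equation}
The last two conditions in \eqref{hyp} hold. For the first we absorb $J_e$
into $\beta$ and drop the index. We must then verify \eqref{crit} for
$|\beta|<\alpha\le\pi/2$ and $\theta=\pi/2-\alpha$.

Put $k=1-u/2$, $X=k|x|$, $Y=ky$ and $\rho=\alpha-yu/2$. Then
$k\alpha\le\rho\le\pi/2$, so that $X^2+Y^2<\rho^2$, and \eqref{crit} reads
\begin{equation}\label{rho}
{\rm e}^X\cos2\rho-{\rm e}^{-X}<2\sqrt{\sin^2\rho-\sin^2Y}.
\end{equation}
If $\rho\ge\pi/4$ the left-hand side is negative. If $\rho<\pi/4$ it is at
most $2\sinh X\cos2\rho$. We have $\sinh X\le X\cosh\rho$ and
$\cosh^2\!\rho\,\cos2\rho\le(\cosh\rho\cos\rho)^2\le1$. Using also
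$\sin2t\ge2t\cos2t$ for $0\le t\le\pi/4$, we find
\begin{align*}
(\sinh X\cos2\rho)^2&\le X^2\cos2\rho<(\rho^2-Y^2)\cos2\rho\\
&\le\int_Y^\rho\sin2t\,{\rm d}t=\sin^2\rho-\sin^2Y .
\end{align*}
This proves \eqref{rho}, and hence $Z(\beta)\ne0$.

To see that $\pi/2$ is optimal, consider the Curie--Weiss model. It has $N$
spins $\sigma=\pm1$, with $\mu(\sigma)\propto{\rm e}^{b\sigma}$ and energy
$-\sigma\sigma'/(2N)$ for each pair, so that $\|J\|=1-1/N$. We fix $b>0$ by
$\cosh2b=\pi/2$. The standard solution of the model \cite[ch.~2]{FV} states
that $f$ exists for real $\beta$ and that, for small $\beta>0$,
\begin{equation}\label{CW}
f'(\beta)=\tfrac14\tanh^2w,\qquad w=b+\tfrac12\beta\tanh w .
\end{equation}
In the strip $|\im w|\le\pi/4$ we have $|\tanh w|\le1$. Let $|\beta|<\pi/2$.
By Rouch\'e's theorem on the circle $|w-b|=\pi/4$, the second equation in
\eqref{CW} has exactly one root $w(\beta)$ in the strip, and this root is
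analytic in $\beta$.

The inverse function is $L(w)=2(w-b)\coth w$. At $w_0=b+{\rm i}\pi/4$ we have
$|\tanh w_0|=1$ and $\sinh2w_0={\rm i}\cosh2b=2(w_0-b)$. Hence
$\beta_0=L(w_0)$ has modulus $\pi/2$, and $L'(w_0)=0$. Because $w_0$ is a
critical point, the directions pointing from $w_0$ into the strip are mapped
by $L$ onto all the directions at $\beta_0$, with at most one exception. Some
of them therefore enter the disc $|\beta|<\pi/2$. It follows that
$w(\beta_j)\to w_0$ along a sequence $\beta_j\to\beta_0$ in the disc.

Suppose that $f$ were analytic at $\beta_0$. Since $\tanh w_0\ne0$,
eq.\eqref{CW} would continue $\tanh w$, and then $w$, analytically to
$\beta_0$, with $w(\beta_0)=w_0$. Differentiating $L(w(\beta))=\beta$ would
contradict $L'(w_0)=0$. So the radius of convergence is exactly $\pi/2$. This
proves result (C):

\medskip
{\it For every classical model with pair interactions, $Z(\beta)\ne0$ when
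$|\beta|\,\|J\|<\pi/2$. The expansion of $f$ converges in this disc, and}
\begin{equation}
|c_n|\le\frac\pi4\Big(\frac{2\|J\|}\pi\Big)^n,\qquad n\ge2 .
\end{equation}
{\it The constant $\pi/2$ cannot be increased.}
\medskip

In particular $R_z\ge\pi/(2z)$. Moreover $zR_z\to\pi/2$ as $z\to\infty$.
Otherwise the Curie--Weiss models with $N=z+1$ would, along a subsequence, be
free of zeros in a fixed disc of radius larger than $\pi/2$, and $f$ would be
analytic there. Thus the asymptotic constant found in reference \cite{GGH}
for the Ising and Potts models holds for all classical pair interactions, and
in this class it is the best one.

\section{Comparison with the Expansions of the $s=\frac12$ and $s=1$ Ising
Chains}

The spin-$S$ Ising chain with single-ion anisotropy has the bond energy
$V=\Delta ss'-hs+Ds^2$. By result (B), its expansion converges, for every
$S$, whenever
\begin{equation}
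|\beta|\,\big(2|\Delta|S^2+2|h|S+|D|S^2\big)<R_2 .
\end{equation}
The auxiliary function does not enter this bound. In fact its singularities
carry no information on the radius of convergence. Let $V_-\le V\le V_+$, and
replace $V$ by $V+c$. This changes $f$ only by $-c\beta$, while its effect on
eq.\eqref{aux} is the following.

If $c\ge-V_-$, then $\sup|{\rm e}^{-\beta(V+c)}-1|<1$ for each real
$\beta\ge0$, and also in a complex neighbourhood of it. The series
$\varphi(1)$ converges geometrically, and it has no singularity on the
positive axis.

If $c<-V_+$, each $\Gamma_m$ is a power series in $\beta$ with nonnegative
coefficients. For $\beta>0$ it lies between
$({\rm e}^{\beta|c+V_+|}-1)^m$ and $({\rm e}^{\beta|c+V_-|}-1)^m$. By
Pringsheim's theorem, $\varphi(1)$ is singular at a real point $\beta_s$ with
\begin{equation}
\frac{\ln2}{|c+V_-|}\le\beta_s\le\frac{\ln2}{|c+V_+|}.
\end{equation}
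So the same chain has either no singularity of $\varphi(1)$ at positive
$\beta$ or one arbitrarily close to $\beta=0$, according to the zero of
energy.

We now examine the examples of reference \cite{MM}. For spin 1, with
$\Delta=1$ and $h=0$, the non-singular case there is $D=1$ and the singular
case is $D=0.99$. The function ${\rm e}^f$ is an eigenvalue of the even block
of the transfer matrix,
\[
\frac13\begin{pmatrix}1&\sqrt2\,{\rm e}^{-\beta D/2}\\
\sqrt2\,{\rm e}^{-\beta D/2}&2{\rm e}^{-\beta D}\cosh\beta\end{pmatrix}.
\]
For $|\beta|<2\pi$ its determinant vanishes only at $\beta=0$, where
${\rm e}^f=1$. Singularities in this disc can thus come only from the zeros
of the discriminant, which satisfy
\begin{equation}\label{eta}
{\rm e}^{(2+D)\beta}=-\frac{(1+\eta)^2}8,\qquad
\eta={\rm e}^{2\beta}\big(1-{\rm e}^{-(1-D)\beta}\big).
\end{equation}
For $D=1$ the zeros are simple and the nearest are $-\ln2\pm{\rm i}\pi/3$. The
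radius of convergence is therefore $1.2558\ldots$

For $D=0.99$, suppose that \eqref{eta} has a root with $|\beta|\le5/4$. Then
$|\eta|<0.16$, which forces $x<0$, and hence $|\eta|<0.013$. Taking logarithms
gives $2.99\,|\beta|>|\ln8+{\rm i}\pi|-0.027>3.74$, which contradicts
$|\beta|\le5/4$. So the radius exceeds $5/4$ in the singular case as well.

For $D=0.99$ the symmetrized bond energy $ss'+D(s^2+s'^2)/2$ has oscillation
$2$. Once it is centred, every eigenvalue of the transfer matrix has modulus
at most ${\rm e}^{|x|}$. Carath\'eodory's inequality then gives
$|c_n|\le\frac52(\frac45)^n$ for $n\ge2$. For $0\le\beta\le5/8$, the error
made by truncating the specific heat $\sum_nn(n-1)c_n\beta^n$ at order 80 is
at most
\[
\frac52\sum_{n>80}n^2\,2^{-n}<10^{-19}.
\]
The deviation of $1\%$ reported in reference \cite{MM} at $\beta\simeq0.54$
is therefore not a truncation error. Numerical rounding is a possible cause,
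which we have not checked.

For spin $\frac12$, the singular example is $\Delta=-1$, $h=0.01$. The exact
solution quoted in reference \cite{MM} is then
\[
{\rm e}^{-\beta{\cal W}}={\rm e}^{\beta/4}\cosh\beta h
+{\rm e}^{-\beta/4}\sqrt{1+{\rm e}^\beta\sinh^2\beta h}.
\]
For $|\beta|\le5$ the radicand does not vanish, since
${\rm e}^5\sinh^2(0.05)<0.38$. The product of the two branches is
$2\sinh(\beta/2)$, which vanishes in this disc only at $\beta=0$, where the
physical branch equals $2$. The radius thus exceeds $5$, far beyond the
reported range of accuracy, $\beta<1.8$.

\section{Conclusions}

Reference \cite{MM} asked what limits the convergence of the
$\beta$-expansion of Ising chains, and pointed to the singularities of the
auxiliary function. We have shown that those singularities depend on the zero
of energy, and we have replaced the criterion by optimal bounds. The exact
common zero-free domain for coordination number $z$ is $\Omega_z$. The
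optimal radius is $R_2/J$ for chains and $\pi/(2\|J\|)$ for general pair
interactions. In every case the extremal models have two-state spins, so that
no higher or continuous spin can do worse.

The same bounds hold for quantum Hamiltonians $\sum_e{\bf H}_e$ with
commuting two-site terms on a simple graph and finite-dimensional spins, with
$J_e$ the width of the spectrum of ${\bf H}_e$. Bravyi and Vyalyi \cite{BV}
showed that in this case the space of each site is a direct sum, over a label
$s_v$, of tensor products with one factor for each bond at $v$ and one spare
factor. Each ${\bf H}_e$ preserves the labels and acts only on its own two
factors. The normalized trace is then an average over the labels of a product
of bond weights. Each weight has the form
$\int_0^1{\rm e}^{-\beta V_e(s_v,s_w,t)}{\rm d}t$, where $V_e$ runs over
eigenvalues of ${\bf H}_e$. Including $t$ in the spin at one end of the bond
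gives a model of section 2.

Two limitations remain. For $z\ge3$, optimality refers to the class of all
graphs with coordination number at most $z$, and a particular lattice may
admit a larger domain. Also, the argument does not cover non-commuting
chains, such as the XXZ model. We do not know whether $R_2$ is the optimal
radius for them as well.

\end{document}
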